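\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\mathsf G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\ATR}{\mathrm{ATR}_0^{\mathrm{set}}}

\title{$\Pi_N$-Reflection with Restricted Foundation\\ and as a Well-Ordering Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $3\le N<\omega$ we determine the proof-theoretic ordinal of $\Pi_N$-reflection at every level $\Sigma_k$ and $\Pi_k$ of the foundation scheme. For $3\le N\le\omega$ we show that every set lies in a $\Pi_N$-reflecting set if and only if a computable notation system $T_N(D)$ is well founded for every dilator $D$.
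\end{abstract}

\section{Prelude}

Arai \cite{A3,Awf} identified the ordinal of the set theory $\KP\Pi_N$ for $\Pi_N$-reflecting universes with the order type of $Od(\Pi_N)|\Omega$, a segment of his system of ordinal diagrams. That result concerns the full foundation scheme. We extend it to all levels of the scheme, and we give a uniform version which characterizes $\Pi_N$-reflection itself. Throughout, $3\le N\le\omega$.

\begin{definition}
The \emph{$\Pi_2^\Omega$-ordinal} $|S|$ of a set theory $S$ is the least $\alpha$ such that $L_\alpha\models A$ whenever $A$ is a $\Pi_2$ sentence and $S$ proves $L_{\omega_1^{CK}}\models A$.
\end{definition}

Let $\KP\Pi_N[\Phi]$ be $\KP\Pi_N$ with foundation ($\in$-induction) restricted to formulas in $\Phi$. In Section \ref{s:not} we attach to each predilator $D$ a linear order $T_N(D)$, computable from $D$, with largest element $\K$. This yields computable ordinals $o_N(\delta)$ for expressions $\delta\le\varepsilon_{\K+1}$. Put $\K_0(\omega)=\omega$ and $\K_{i+1}(\omega)=\K^{\K_i(\omega)}$.

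\begin{theorem}\label{t:frag}
Let $3\le N<\omega$, $k\ge1$ and $i=\max(0,k-N+1)$. Then
\[
|\KP\Pi_N[\Pi_k]|=|\KP\Pi_N[\Sigma_{k-1}]|=o_N(\K_i(\omega)).
\]
These ordinals increase strictly with $i$, and $|\KP\Pi_N|=o_N(\varepsilon_{\K+1})$.
\end{theorem}

\begin{theorem}\label{t:wop}
For $3\le N\le\omega$ the following are equivalent over $\ATR$.
\begin{enumerate}
\item[(i)] Every set is an element of a transitive model of $\KP\Pi_N$.
\item[(ii)] $T_N(D)$ is well founded for every dilator $D$.
\end{enumerate}
\end{theorem}

The last equation of Theorem \ref{t:frag} is Arai's theorem in another notation. Other analyses with full foundation are due to Rathjen \cite{Rref} for $N=3$, to Pohlers and Stegert \cite{PS}, and to Arai \cite{Asim,Awf2}. Much stronger theories have been analysed too \cite{Rst,Acoll}; we do not treat them. To our knowledge the ordinals of the fragments were known only for $N=2$, where Rathjen \cite{Rfrag} treated $\Pi_k$-foundation for $k\ge2$ and found the same towers.

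The analogue of Theorem \ref{t:wop} for admissible sets is due to Freund \cite{F}. Freund and Rathjen \cite{FR} extended it to sequences of admissible sets of a given length, which is the closest earlier result we know. Jeon \cite{J} gives a functorial analysis of $\KP$. Theorem \ref{t:wop} provides further cases of Rathjen's conjecture that $\beta$-models correspond to well-ordering principles of higher type \cite[Conjecture 6.1]{Rom}.

Several ideas are borrowed. Operator control is from Buchholz \cite{B}. Lowering the degree of reflection by reflecting the side formulas is from \cite{Rref,Acons,Asim}. Interpreting notations by recursively large ordinals goes back to \cite{Rrec}. The use of search trees as dilators follows Girard \cite{Gi} and Freund \cite{F}.

Section \ref{s:pre} previews the argument, and Section \ref{s:th} defines the theories. Section \ref{s:not} introduces the notations, whose well-foundedness is proved in Section \ref{s:wf}. Section \ref{s:rs} sets up an infinitary calculus and states the Main Lemma \ref{main}. The theorems are derived in Section \ref{s:thm}, and the Main Lemma is proved in Section \ref{s:main}.

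\medskip\noindent
{\bf General conventions}. For a set $A$, $A<x$ means that all members of $A$ are below $x$. IH is the induction hypothesis, and MIH and SIH are the main and side ones.

A \emph{predilator} is a functor $D$ on linear orders with natural finite supports, such that the range of $D(f)$ consists of the elements whose support lies in the range of $f$. It is a \emph{dilator} if it preserves well-foundedness. Predilators are coded by reals and preserve inclusions; see \cite{FR}. $\G(W)$ is the usual order of normal terms built by $0$, $+$ and the Veblen function $\varphi$ from strongly critical numbers $\Gamma_w$ $(w\in W)$. We identify $w$ with $\Gamma_w$.

\section{A preview of the analysis}\label{s:pre}

Suppose a $\Pi_{j+1}$ sentence about $L_\pi$ is derived with height $\alpha$ from reflection properties of $\pi$. We transfer it to a smaller $\sigma$ that is $\Pi_j$-reflecting on the places used for heights below $\alpha$. The notation $\langle\pi,\lambda+j\rangle s$ names such a $\sigma$. Here $\lambda$ records the height, and the tail $s$ names a class on which $\pi$ is $\Pi_{j+1}$-reflecting. The tail plays a role like that of the $Q$ part in \cite{A3}, but two notations are compared by the single clause (\ref{e:ord}).

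The dilator $D$ supplies the indices of the first collapses below $\K$. The amount of foundation affects only these indices, and this is why one argument gives exact bounds for all fragments. For well-foundedness, each notation is read as a reflection property of $L_\rho$ and is sent to the least $\rho$ with that property.

\section{The theories}\label{s:th}

Let $\mathrm B$ consist of Extensionality, Pair, Union, Infinity, $\Delta_0$-Separation and Regularity. Its axioms have the form $\forall\vec x\exists y\,\theta$ with $\theta\in\Delta_0$. Formulas in $\Sigma_k$ and $\Pi_k$ are prenex with alternating single quantifiers. $\KP\Pi_N[\Phi]$ adds to $\mathrm B$ the $\in$-induction scheme for $\Phi$ and
\[
A(a)\to\exists z\,(\mathrm{Tran}(z)\wedge a\in z\wedge A^z(a))\qquad(A\in\Pi_N).
\]
For $N=\omega$ all $A$ are allowed. $\Delta_0$-Collection follows from $\Pi_2$-reflection. Let $ad$ be the $\Pi_3$ theorem of $\KP\omega$ whose transitive models are the admissible sets containing $\omega$ \cite{RA}. Put $\mathrm{Ad}(z):\equiv\mathrm{Tran}(z)\wedge ad^z$.

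$\KP\ell^r$ is $\mathrm B+\forall x\exists z(x\in z\wedge \mathrm{Ad}(z))$. It proves that well-orders are isomorphic to ordinals and that $\G$ is a dilator. For $\ATR$ see \cite{S}.

\begin{lemma}\label{l:base}
For finite $N$, $\KP\Pi_N[\Delta_0]$ proves $\Pi_{N-1}$-foundation and contains $\KP\ell^r$. Each theory in Theorem \ref{t:frag} proves its own axioms relativized to $L$.
\end{lemma}

\begin{proof}
For $A\in\Pi_{N-1}$ the formula $\forall x(\exists y\in x\,\neg A(y)\vee A(x))\wedge\neg A(a)$ is $\Pi_N$ modulo Pair. If it held, it would hold in a transitive set, contrary to $\Delta_0$-Separation and Regularity. So we have $\KP\omega$ with $\Pi_2$-foundation, which suffices to prove $ad$ and to construct $L$. Reflecting $ad$ gives $\KP\ell^r$. Relativizing to $L$ preserves $\Sigma_k$ and $\Pi_k$, and reflecting $ad\wedge A^L$ gives reflection in $L$.
\end{proof}

\section{The system $T_N(D)$ of notations}\label{s:not}

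Fix $N$ and a predilator $D$. Put $I(X)=\G(X+\{\K\}+D(X))$. This is a predilator, and a dilator if $D$ is one. We write $\hat d$ for the strongly critical element of $I(X)$ given by $d\in D(X)$.

Let $Y$ be a linear order of \emph{constants}. The set $T(Y)$ of \emph{terms} consists of the constants, $\K$, and the \emph{points}. A point is a nonempty sequence
\[
t=\langle\pi_0,\alpha_0\rangle\cdots\langle\pi_m,\alpha_m\rangle=\langle\pi_0,\alpha_0\rangle s,
\]
subject to Definition \ref{d:T}. Each $\pi_i$ is $\K$ or a point, and each $\alpha_i$ is an element of $I$ over constants and points. We use the following vocabulary.
\begin{itemize}
\item $\pi(t)=\pi_0$ is the \emph{parent} of $t$, and $t$ is its \emph{child}. The relation $\prec$ is the transitive closure of ``is a child of''.
\item $\alpha(t)=\alpha_0$ is the \emph{index}, its finite part $j(t)$ is the \emph{degree}, and $s$ is the \emph{tail}. The tail is a point or the empty sequence $\emptyset$.
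\item The \emph{components} of $t$ are the $\pi_i$ and the members of the supports of the $\alpha_i$. Iterating gives the \emph{strict subterms}. A set of terms is \emph{closed} if it contains $\K$ and the components of its members.
\item Start from the components of $t$, repeatedly replace each point $\ge\pi(t)$ by its components, and discard $\K$. Then $\up(t)$ is the set of points replaced, and $\lo(t)$ is the set of remaining terms, all $<\pi(t)$. Put $\lo(\emptyset)=\emptyset$.
\item $s\lhd t$ is the lexicographic order of the sequences $(\alpha_0,\pi_0,\alpha_1,\pi_1,\dots)$.
\end{itemize}

\begin{definition}\label{d:T}
Points, the order $<$, and sets $R(t)$ of \emph{requirements} are defined by simultaneous recursion.
\begin{enumerate}
\item $t=\langle\pi,\alpha\rangle s$, of degree $j$, is a point if and only if:
\begin{itemize}
\item[(T1)] $j\ge1$, $(j+1,s)\in R(\pi)$ and $\lo(s)<\pi$;
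\item[(T2)] $\alpha(u)<\alpha$ for all $u\in\up(t)$;
\item[(T3)] if $\pi=\K$, then $\alpha=\hat d+j$ for some $d$.
\end{itemize}
\item The constants come first, in their given order, and $\K$ comes last. For points $s\lhd t$,
\begin{equation}\label{e:ord}
s<t\iff \lo(s)<t\ \text{ and }\ s<\pi(t),
\end{equation}
and otherwise $t<s$.
\item $R(\emptyset)=\emptyset$ and $R(\K)=\{(i,\emptyset):1\le i\le N,\ i<\omega\}$. For $t$ as above, $R(t)=R_0(t)\cup R(s)$. Here $R_0(t)$ consists of the pairs $(i,r)$ with $1\le i\le j$ such that either $(i,r)\in R(\pi)$, or $r$ is a child of $\pi$ with $r\lhd t$ and $i\le j(r)$.
\end{enumerate}
Put $T_N(D)=T(\emptyset)$. A point $t$ is \emph{regular} if $(2,\emptyset)\in R(t)$.
\end{definition}

The requirement $(i,r)$ is meant to say ``$\Pi_i$-reflecting on the ordinals described by $r$''. By (T2), indices increase from a parent other than $\K$ to its children. Induction on terms shows that if $(i,r)\in R(t)$, then $(i',\emptyset)\in R(t)$ for $1\le i'\le i$, and
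\begin{equation}\label{e:inv}
r\neq\emptyset\ \Longrightarrow\ t\prec\pi(r)\ \text{ and }\ \alpha(r)\le\alpha(t).
\end{equation}
So every point with a child is regular, and $\alpha_0>\dots>\alpha_m$ in every point. Consequently $\lhd$ well-orders the points whose components lie in a given well-ordered set, provided $I$ is a dilator.

\begin{lemma}\label{l:lin}
$<$ is a linear order, and $\lo(t)<t<\pi(t)$ for every point $t$.
\end{lemma}

\begin{proof}
We prove this for finite closed sets $F$ by induction on their size. Choose a point $t\in F$ that is not a component of a member of $F$. The lemma holds on $F'=F\setminus\{t\}$, so $\lhd$ is linear on the points of $F$. We show that $a<b<t$ implies $a<t$ for $a,b\in F'$, by induction on the sum of the lengths of $a$ and $b$. We may assume that both are points. Since $\lo(a)<b$, IH gives $\lo(a)<t$.

Suppose $b\lhd t$, so that $\lo(b)<t$ and $a<b<\pi(t)$. If $a\lhd t$, then (\ref{e:ord}) gives $a<t$. If $t\lhd a$, then $b\lhd a$, so $a<b$ means that $a\le w$ for some $w\in\lo(b)$ or that $\pi(a)\le b$. In the first case IH gives $a<t$. In the second it gives $\pi(a)<t$, and $a<t$ follows by (\ref{e:ord}).

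Suppose $t\lhd b$. Then $\pi(b)<t$, or $b\le w$ for some $w\in\lo(t)$. In the first case apply IH to $a<\pi(b)<t$. In the second $a<w<\pi(t)$, and (\ref{e:ord}) gives $a<t$ whether $a\lhd t$ or $t\lhd a$.

Thus $F$ is linearly ordered. The last argument, with induction on $a$, also shows that $a\le w\in\lo(t)$ implies $a<t$. Finally, if $\pi(t)\ne\K$, then $\pi(t)\lhd t$, and (\ref{e:ord}) gives $t<\pi(t)$.
\end{proof}

The next lemma allows us to \emph{cut} terms, that is, to turn small subterms into constants.

\begin{lemma}\label{l:cut}
Let $F\subseteq T(Y)$ be finite and closed. Let $C\not\ni\K$ be an initial segment of $F$ containing its constants, and let $f:C\to Y'$ be strictly increasing. For a point $t$ with components in $F$ and $\pi(t)\notin C$, let $t^f$ result from applying $f$ to the components. Here $f$ is extended by $f(\K)=\K$ and $f(u)=u^f$ for points $u\in F\setminus C$.

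Then $f:F\to T(Y')$ is strictly increasing. Each $t^f$ is a point, with $\lo(t^f)=f[\lo(t)]$ and $\up(t^f)=f[\up(t)]$. The map $t\mapsto t^f$ preserves $\lhd$ and requirements.
\end{lemma}

\begin{proof}
Follow the recursion in Definition \ref{d:T}. No term $\ge\pi(t)$ is in $C$, so the computation of $\lo(t)$ and $\up(t)$ commutes with $f$. By (\ref{e:inv}) the same holds for the tails of $t$ and of its ancestors. Requirements and (T1)--(T3) depend only on these sets and on comparisons within $F$. For two points outside $C$, clause (\ref{e:ord}) commutes with $f$. Members of $C$ become constants, and so stay below the other terms.
\end{proof}

Let $X$ be the set of points of $T_N(D)$, and let $O=I(X)$. Elements of $O$ are called ordinals. For $\gamma\in O$ and $\Theta\subseteq O$, take the least subset of $X$ that includes the supports of members of $\Theta$ and contains every point of index $<\gamma$ whose components other than $\K$ it contains. The \emph{hull} $\Hh_\gamma[\Theta]$ is the set of ordinals with support in this subset. It contains $\K$ and is closed under ordinal arithmetic and $\varphi$. Put $\Hh_\gamma(\nu)=\Hh_\gamma[\{x\in X:x<\nu\}]$.

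A point $\ge\nu$ in $\Hh_\gamma(\nu)$ has index $<\gamma$ and has its components in $\Hh_\gamma(\nu)$. In particular (T2) holds if all components of $t$ lie in $\Hh_\alpha(\pi)$.

\begin{lemma}\label{l:hull}
If $\sigma\preceq\sigma_0$, where $\sigma_0$ is a child of $\pi$ with index $\ge\beta$, then $\Hh_\beta(\sigma)\cap\pi\subseteq\sigma$.
\end{lemma}

\begin{proof}
As $\sigma$ is strongly critical, it suffices to consider points. First let $\sigma=\sigma_0$, and let $u\in\Hh_\beta(\sigma)$ be a shortest point with $\sigma\le u<\pi$. Then $u\lhd\sigma$ and $\lo(u)\subseteq\Hh_\beta(\sigma)\cap\pi$. Hence $\lo(u)<\sigma$, and (\ref{e:ord}) gives $u<\sigma$, a contradiction. In general, apply this to each link of the chain from $\sigma_0$ to $\sigma$, along which indices increase.
\end{proof}

For a support-free $\delta\in\G(\{\K\})$ with $0<\delta\le\varepsilon_{\K+1}$, let
\[
D_\delta(X)=\{\alpha\in\G(X+\{\K\}):\alpha<\delta\},
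\]
and let $O_\delta$ be the corresponding order $O$. Put $\Omega=\langle\K,\hat0+2\rangle$. We define $o_N(\delta)$ to be the order type of $O_\delta$ below $\Omega$.

\begin{lemma}\label{l:om}
No point below $\Omega$ is regular. For the limits $\delta$ in Theorem \ref{t:frag}, $o_N(\delta)$ is the supremum of the $o_N(\delta')$ over support-free $\delta'<\delta$.
\end{lemma}

\begin{proof}
The only point $\lhd\,\Omega$ is $\langle\K,\hat0+1\rangle$, which is not regular. Any other point $x<\Omega$ has $\pi(x)\le\Omega$ by (\ref{e:ord}), so $\pi(x)=\Omega$ by induction on $x$. The only pair $(i,r)\in R(\Omega)$ with $i\ge2$ is $(2,\emptyset)$. So $x$ has degree $1$ and empty tail, and is not regular.

The points of $O_{\delta'}$ are the points of $H=\Hh_{\hat\delta'}[\emptyset]$, and every point lies in such an $H$. Let $y<\Omega$ be the least point outside $H$, if there is one ($O_\delta$ is well ordered by Theorem \ref{t:wf} below). Since $\lo(y)\subseteq H$, its index is $\ge\hat\delta'$. Lemma \ref{l:hull} gives $H\cap\Omega\subseteq y$. So $O_{\delta'}$ below $\Omega$ is an initial segment of $O_\delta$.
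\end{proof}

\section{Well-foundedness}\label{s:wf}

We work in $\KP\ell^r$. In this section $\beta,\kappa,\xi,\rho$ are von Neumann ordinals, and $L_\rho$ is built over a transitive set containing a code of $D$. Call $\rho>\omega$ \emph{suitable} if $L_\rho$ is closed under the primitive recursive set functions. Call a point $t$ \emph{primitive} if $\lo(t)$ consists of constants. The parent and the tail of a primitive point, if they are points, are primitive, since their $\lo$-sets are included in $\lo(t)$.

\begin{definition}
Let $t$ be $\emptyset$, $\K$ or a primitive point. By recursion on $\rho$, say that $\rho$ \emph{realizes} $t$ if the following hold:
\begin{itemize}
\item $\rho$ is suitable, and all constants in $t$ are $<\rho$;
\item whenever $(i,r)\in R(t)$ and $r$ is $\emptyset$ or a primitive point of $T(\rho)$, the ordinal $\rho$ is $\Pi_i$-reflecting on the realizers of $r$.
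\end{itemize}
\end{definition}

This relation is primitive recursive in $\omega$ and the code of $D$. Hence it is uniformly $\Delta_1$ over suitable $L_\rho$ \cite{JK}. Using a universal $\Pi_j$ formula, we obtain:
\begin{equation}\label{e:cx}
\text{``$\rho$ meets the requirements in $R_0(t)$'' is uniformly $\Pi_{j(t)+1}$ over suitable $L_\rho$.}
\end{equation}

\begin{lemma}\label{l:loc}
Let $\xi$ realize $\pi$, and let $t\in T(\xi)$ be a primitive child of $\pi$. Suppose $\lhd$ well-orders the primitive children $s\lhd t$ of $\pi$ in $T(\xi)$. Then $\xi$ is $\Pi_{j(t)+1}$-reflecting on the realizers of $t$.
\end{lemma}

\begin{proof}
Use induction along $\lhd$. Let $t$ have degree $j$ and tail $s$. By IH, and because $\xi$ realizes $\pi$, the ordinal $\xi$ meets $R_0(t)$. By (T1), $\xi$ is $\Pi_{j+1}$-reflecting on the realizers of $s$. Reflect a given $\Pi_{j+1}$ sentence together with the sentence (\ref{e:cx}). The resulting realizer of $s$ meets $R_0(t)$, so it realizes $t$.
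\end{proof}

\begin{lemma}\label{l:clo}
If $a,b$ are primitive, $a\lhd b$ and $a<b<\pi(a)$, then $(1,a)\in R(b)$.
\end{lemma}

\begin{proof}
Use induction on $b$. If $\pi(a)=\pi(b)$, this holds by definition. If $\pi(a)<\pi(b)$, then $\pi(a)\lhd b$ and (\ref{e:ord}) would give $\pi(a)<b$. So we may assume $a<\pi(b)<\pi(a)$. Then $a\lhd\pi(b)$, since otherwise (\ref{e:ord}) would give $\pi(b)<a$. By IH, $(1,a)\in R(\pi(b))$, and therefore $(1,a)\in R_0(b)$.
\end{proof}

\begin{theorem}[$\KP\ell^r$]\label{t:wf}
Let $D$ be a dilator and $\kappa$ a limit ordinal such that
\begin{itemize}
\item[$(*)$] the realizers of each primitive child of $\K$ in $T(\kappa)$ are unbounded in $\kappa$.
\end{itemize}
Then $T_N(D)$ and $O$ are well founded. Condition $(*)$ holds if $\kappa$ realizes $\K$.
\end{theorem}

\begin{proof}
The last sentence follows from Lemma \ref{l:loc}.

For $\beta<\kappa$ define a partial map $v_\beta$ on $T(\beta)$. It fixes constants and sends $\K$ to $\kappa$. A finite closed set is \emph{$\beta$-good} if $v_\beta$ is defined and strictly increasing on it. A point $t$ is \emph{$\beta$-ready} if its strict subterms, with $\K$, form a $\beta$-good set. In that case cut $t$ by applying $v_\beta$ to the subterms below $t$. This gives a primitive point $t^\beta$, in which each $w\in\lo(t)$ has become the constant $v_\beta(w)$. Let $v_\beta(t)$ be the least realizer of $t^\beta$ strictly between $\beta$ and $\kappa$, if there is one. Say that $t$ \emph{converges} if $v_\beta(t)$ exists and $v_\beta(t)<v_\beta(\pi(t))$.

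\medskip\noindent
{\bf Claim 1}. \emph{If $F$ is $\beta$-good, $t$ has its components in $F$, and $t$ converges, then $F\cup\{t\}$ is $\beta$-good.}

Write $v=v_\beta$. Every point $u\in F\cup\{t\}$ satisfies $v[\lo(u)]<v(u)<v(\pi(u))$. We show that $a<b$ implies $v(a)<v(b)$, by induction on the sum of the lengths. We may assume that $a$ and $b$ are points and that one of them is $t$. If $a\le w$ for some $w\in\lo(b)$, or if $\pi(a)\le b$, then IH applies.

Otherwise $\lo(b)<a<b<\pi(a)$, and so $a\lhd b$. Let $C$ consist of the constants of $F$ and the terms in $F$ that are $\le$ some member of $\lo(a)\cup\lo(b)$. Cutting by $v|C$ sends $a$ and $b$ to $a^\beta$ and $b^\beta$. By Lemmas \ref{l:cut} and \ref{l:clo}, $(1,a^\beta)\in R(b^\beta)$. By IH, $v[\lo(a)]<v(b)$, so $a^\beta\in T(v(b))$. Hence the realizers of $a^\beta$ are unbounded in $v(b)$. Since $v(b)>\beta$, we get $v(a)<v(b)$.

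\medskip\noindent
{\bf Claim 2}. \emph{For every $\beta<\kappa$, every $\beta$-ready point converges.}

Let $\|t\|_\beta=I(v_\beta)(\alpha(t))$, an element of the well-order $I(\kappa)$. We use induction on $\|t\|_\beta$, for all $\beta$ and $t$ at once. If $\pi(t)=\K$, apply $(*)$. Otherwise put $\pi=\pi(t)$ and $\xi=v_\beta(\pi)>\beta$. Then $\xi$ realizes $\pi^\beta$, which is the parent of $t^\beta\in T(\xi)$. It suffices to verify the well-ordering hypothesis of Lemma \ref{l:loc}.

Cut the strict subterms of $t$ by applying $v_\beta$ to those that are $\le\pi$. Call the resulting map into $T(\xi+1)$ $g$, and put $\alpha_1=I(g)(\alpha(t))$. The set $F_1=g[\up(t)\cup\lo(t)\cup\{\K\}]$ is closed, and $v_{\xi+1}(g(u))=v_\beta(u)$ for these $u$. This is clear for $u\le\pi$ and for $\K$. For other $u$ it follows by induction: $g(u)^{\xi+1}=u^\beta$, and $v_\beta(u)$ is a limit above $\xi$. Thus $F_1$ is $(\xi+1)$-good.

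Let $W$ consist of the terms of $T(\xi+1)$ in which every point, including the term itself, has index $<\alpha_1$. By (T2), $F_1\subseteq W$. Every finite closed $F$ with $F_1\subseteq F\subseteq W$ is $(\xi+1)$-good. To see this, add terms to $F_1$ one at a time. Constants cause no difficulty. A new point $u$ is ready, and
\[
\|u\|_{\xi+1}<I(v_{\xi+1})(\alpha_1)=\|t\|_\beta .
\]
So $u$ converges by IH, and Claim 1 applies. It follows that $v_{\xi+1}$ embeds $W$ in $\kappa+1$.

Now let $W'$ consist of the terms of $T(\xi)$ in which every point is $\ge\pi^\beta$ and has index $<\alpha(t^\beta)$. Cutting $\pi^\beta$ to the constant $\xi$ sends $\alpha(t^\beta)$ to $\alpha_1$ and embeds $W'$ in $W$. So $W'$ is well ordered. By (T2), every primitive child $s\lhd t^\beta$ of $\pi^\beta$ in $T(\xi)$ has its components in $W'$. Hence these children are well ordered by $\lhd$, and Claim 2 follows.

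\medskip
By the two claims, all finite closed subsets of $T(\emptyset)$ are $0$-good. So $v_0$ embeds $T_N(D)$ in $\kappa+1$, and $O=I(X)$ is well founded too.
\end{proof}

\section{The infinitary calculus}\label{s:rs}

In this section and in Section \ref{s:main} we assume that $O$ is well ordered. The arguments can then be carried out in $\ATR$, since derivability is a set defined by recursion along $O$.

We use the language of ramified set theory \cite{B}; for its version over a countable transitive set $u$, see \cite{CR}. The \emph{set terms} of \emph{stage} $\beta$ are $L_\beta$ for $\beta\le\K$, and $[x\in L_\beta:\phi^{L_\beta}(x,\vec a)]$ for $\beta<\K$ and $\vec a$ of stage $<\beta$. Members of $u$ are further terms, of stage below $0$. Sentences are $\Delta_0$ formulas with set terms as parameters. The set $k(A)$ consists of $0$ and the ordinal stages occurring in $A$, and its maximum $|A|$ is the \emph{stage} of $A$. We recall three facts.
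\begin{itemize}
\item[(R1)] Each sentence is read as $A\simeq\bigvee_{\iota\in J}A_\iota$ or $A\simeq\bigwedge_{\iota\in J}A_\iota$, and dually for $\neg A$. An index $\iota$ is $0$, $1$ or a set term of stage $<|A|$, and $k(A_\iota)\subseteq k(A)\cup k(\iota)$. For $Qx\in a\,B(x)$ the indices are the terms of stage below that of $a$, and $A_\iota$ is $B(\iota)$ guarded by the formula defining $a$. For $a=L_\beta$ we omit the guard.
\item[(R2)] There are ranks $\mathrm{rk}(A)=\omega\cdot|A|+n$, with $n<\omega$ and $\mathrm{rk}(A_\iota)<\mathrm{rk}(A)$.
\item[(R3)] This reading is preserved by embeddings of the stages, and it agrees with truth in $L(u)$ when the stages are well ordered.
\end{itemize}

The classes $\Sigma_i(\pi)$ and $\Pi_i(\pi)$ consist of prenex sentences whose prefix ranges over $L_\pi$ and whose matrix has stage $<\pi$. They include the lower classes. When $\pi$ is understood, $A^\sigma$ results from $A$ by changing $L_\pi$ to $L_\sigma$. Sequents $\Gamma$ are finite sets of sentences, and $\neg\Lambda=\{\neg A:A\in\Lambda\}$.

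\begin{definition}
Let $\Hh=\Hh_\gamma[\Theta]$ with $\Theta$ finite, and write $\Hh[\Theta']$ for $\Hh_\gamma[\Theta\cup\Theta']$. Then $\Hh\vdash^\alpha\Gamma$ holds if $\{\alpha\}\cup k(\Gamma)\subseteq\Hh$ and one of the following applies, with all premises of height $<\alpha$.
\begin{itemize}
\item[$(\bigvee)$] $A\simeq\bigvee A_\iota$ is in $\Gamma$, and $\Hh\vdash^{\alpha_0}\Gamma,A_\iota$ for some $\iota\in J$ with $k(\iota)\subseteq\Hh$.
\item[$(\bigwedge)$] $A\simeq\bigwedge A_\iota$ is in $\Gamma$, and $\Hh[k(\iota)]\vdash^{\alpha_\iota}\Gamma,A_\iota$ for all $\iota\in J$.
\item[(cut)] $\Hh\vdash^{\alpha_0}\Gamma,C$ and $\Hh\vdash^{\alpha_0}\Gamma,\neg C$.
\item[(rfl)] There are $\pi\in X\cup\{\K\}$, a pair $(i,s)\in R(\pi)$ with $i\ge2$ and $\lo(s)<\pi$, a finite $\Lambda\subseteq\Pi_i(\pi)$, and an $\eta<\pi$ above the stages of the matrices in $\Lambda$. The hull $\Hh$ contains $\pi$, $\eta$, $\alpha_0$ and the components of $s$. The premises are
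\[
\Hh\vdash^{\alpha_0}\Gamma,A\quad(A\in\Lambda)\qquad\text{and}\qquad \Hh[\sigma]\vdash^{\alpha_0}\Gamma,\neg\Lambda^\sigma ,
\]
the latter for every $\sigma\prec\pi$ such that $\sigma>\eta$ and $s$ is a final segment of $\sigma$. We call this (rfl) \emph{at} $\pi$.
\end{itemize}
A subscript in $\vdash^\alpha_\mu$ means that all cuts have stage $<\mu$ and that (rfl) is applied only below $\mu$. A sequent $\Delta$ is \emph{basic} if $\Hh_0[k(\Delta)]\vdash^\beta_\beta\Delta$ without (rfl), for some $\beta<\K$ in this hull.
\end{definition}

Derivations without (rfl) are sound by (R3). The following facts are standard \cite{B,Rref}. Their proofs are unaffected by (rfl), which has no principal formula.

\begin{lemma}\label{l:std}
\begin{enumerate}
\item[(a)] Weakening and $\bigwedge$-inversion are admissible without increase of height. If $|A|<\K$, then $\{A,\neg A\}$ is derivable without cuts or (rfl), with height $2\cdot\mathrm{rk}(A)$.
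\item[(b)] If all cuts have stage $\le\mu\in\Hh$, those of stage $\mu$ can be removed, changing the height $\alpha$ to $\varphi_1\alpha$. If all cuts are in $\Sigma_{i+1}(\K)\cup\Pi_{i+1}(\K)$, they can be reduced to $\Sigma_i(\K)\cup\Pi_i(\K)$, changing $\alpha$ to $\omega^\alpha$. No new points of application of (rfl) arise.
\item[(c)] Let $\omega<\lambda<\K$ be a limit and let $\vec a$ have stage $<\lambda$. Then $\mathrm{Tran}(L_\lambda)$, $a_i\in L_\lambda$, and $\phi^{L_\lambda}(\vec a)$ for theorems $\phi$ of $\mathrm B$ are basic. So are the instances, with stages $<\K$, of $\Delta_0$ sequents provable in $\mathrm B$.
\item[(d)] If $\pi$ is regular and $\KP\omega\vdash\phi$, then $\Hh_0[\pi]\vdash^\alpha_{\pi+1}\phi^{L_\pi}$ for some $\alpha<\K$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:pick}
Let $\pi$ be a point, $(j+1,s)\in R(\pi)$ with $j\ge1$ and $\lo(s)<\pi$, and $\nu<\pi$. Let $\beta\ge\gamma$ be a limit. Suppose $\Hh_\gamma[\Theta]\subseteq\Hh_\gamma(\pi)$ contains $\pi,\beta,\nu$ and the components of $s$. Then $\langle\pi,\beta+j\rangle s$ and $\sigma=\langle\pi,\beta+\omega^{\nu+1}+j\rangle s$ are points, and $\nu<\sigma\in\Hh_{\beta+\K}[\Theta]$.
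\end{lemma}

\begin{proof}
(T1) is assumed, and (T2) holds because the components lie in $\Hh_\gamma(\pi)$. The support of $\nu$ is included in $\lo(\sigma)$, so $\nu<\sigma$. The index of $\sigma$ is below $\beta+\K$.
\end{proof}

Let $\mathcal C_j(\pi,\beta)$ be the set of points $\sigma$ with the following two properties:
\begin{itemize}
\item $\sigma\preceq\sigma_0$ for a child $\sigma_0$ of $\pi$ with index $\ge\beta$;
\item some final segment $g$ of $\sigma$ is a child of $\pi$ with index $\ge\beta$ and degree $j$.
\end{itemize}
Note that $R(g)\subseteq R(\sigma)$. Put $h(\alpha)=\K\cdot(1+\alpha)$.

\begin{lemma}[Reduction]\label{l:red}
Let $\Hh_\gamma[\Theta]\vdash^\alpha\Gamma$ with $\Gamma\subseteq\Pi_{j+1}(\pi)$, where all cuts are in $\Sigma_j(\pi)\cup\Pi_j(\pi)$ and (rfl) is applied only at points $\le\pi$. Assume $\gamma,\pi,\nu\in\Hh_\gamma[\Theta]$ and $\Theta\subseteq\Hh_\gamma(\nu)$. If $\pi<\K$, let $\gamma$ be a limit. If $\pi=\K$, assume that $\gamma=0$, $j\ge2$ and all heights have the form $\hat d$; in this case sequents containing a basic sequent are allowed as leaves.

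Let $\beta=\gamma+\K\cdot\alpha$ and $\nu<\sigma\in\mathcal C_j(\pi,\beta)$. Then
\[
\Hh_\beta[\Theta,\sigma]\vdash^{h(\alpha)+m}_{\sigma+1}\Gamma^\sigma,
\]
where $m$ is the number of sentences of $\Gamma$ outside $\Sigma_j(\pi)$.
\end{lemma}

\begin{proof}
Use induction on $\alpha$, for all $j$ and $\sigma$ at once, with a side induction on $m$. By Lemma \ref{l:hull},
\begin{equation}\label{e:below}
\Hh_\beta[\Theta]\cap\pi\subseteq\sigma .
\end{equation}
Whenever a premise adds parameters of stage at most $\zeta<\sigma$ to $\Theta$, with $\zeta$ among them, we replace $\nu$ by $\max(\nu,\zeta+1)$. This preserves the hypotheses. Also $h(\alpha_0)+\omega\le h(\alpha)$ for $\alpha_0<\alpha$.

If $m>0$, invert a universal sentence of $\Gamma$ outside $\Sigma_j(\pi)$ at every term of stage $<\sigma$. Then apply SIH and $(\bigwedge)$. From now on $\Gamma\subseteq\Sigma_j(\pi)$.

\medskip\noindent
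{\bf Case 1}. The last step is a leaf, $(\bigvee)$, $(\bigwedge)$, (cut), or (rfl) below $\pi$. A leaf is replaced by its derivation, whose cuts have stage $<\sigma$ by (\ref{e:below}). Otherwise apply IH and the same rule, keeping in a quantification over $L_\pi$ only the premises of stage $<\sigma$. By (\ref{e:below}), witnesses and points of reflection lie below $\sigma$, and the new cuts have stage $\le\sigma$.

\medskip\noindent
{\bf Case 2}. The last step is (rfl) at $\pi$, with data $(i,s),\Lambda,\eta$ and $i\le j$. Then $(i,s)\in R_0(g)\subseteq R(\sigma)$. The components of $s$ lie in $\Hh_\gamma(\sigma)$, hence so does $\lo(s)$. Lemma \ref{l:hull} gives $\lo(s)<\sigma$. Also $\eta<\sigma$, and every $\sigma'\prec\sigma$ satisfies $\sigma'\prec\pi$. Apply IH and then (rfl) at $\sigma$.

\medskip\noindent
{\bf Case 3}. As in Case 2, but $i>j$. Put $j'=i-1\ge j$ and $\beta_0=\gamma+\K\cdot\alpha_0$. Choose $\nu_1\in\Hh_\gamma[\Theta]\cap\pi$ above $\nu$, $\eta$ and the stages of the matrices in $\Gamma$. Then $\nu_1<\sigma$.

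Suppose that $\sigma'\in\mathcal C_{j'}(\pi,\beta_0)$ has $s$ as a final segment and that $\nu_1<\sigma'<\sigma$. IH at $\sigma'$, with $j'$, gives $\Gamma^{\sigma'},A^{\sigma'}$ for each $A\in\Lambda$. The given inference has a premise for $\sigma'$, and IH at $\sigma$ turns it into $\Gamma^\sigma,\neg\Lambda^{\sigma'}$. Finitely many cuts give
\begin{equation}\label{e:both}
\Hh_\beta[\Theta,\sigma,\sigma']\vdash^{h(\alpha_0)+n}_{\sigma+1}\Gamma^\sigma,\Gamma^{\sigma'},
\end{equation}
with $n<\omega$ independent of $\sigma'$.

\smallskip\noindent
{\bf Case 3.1}. $j\ge2$. Let $s'=\langle\pi,\beta_0+j'\rangle s$. This is a point: by Lemma \ref{l:pick} if $\pi<\K$, and because $\beta_0=\alpha_0$ has the form $\hat d$ if $\pi=\K$. Since $s'\lhd g$ and $j\le j'$, we have $(j,s')\in R(\sigma)$. As in Case 2, $\lo(s')<\sigma$.

Every $\sigma'\prec\sigma$ with $\sigma'>\nu_1$ and final segment $s'$ lies in $\mathcal C_{j'}(\pi,\beta_0)$, so it satisfies (\ref{e:both}). Apply (rfl) at $\sigma$ with the data $(j,s')$, $\neg\Gamma^\sigma$ and $\nu_1$. Its premises are the tautologies $\Gamma^\sigma,\neg C^\sigma$ for $C\in\Gamma$, and the sequents (\ref{e:both}).

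\smallskip\noindent
{\bf Case 3.2}. $j=1$, so $\pi<\K$. Take $\sigma'=\langle\pi,\beta_0+\omega^{\nu_1+1}+j'\rangle s$. By Lemma \ref{l:pick}, $\nu_1<\sigma'\in\Hh_\beta[\Theta]$. Thus $\sigma'<\sigma$ by (\ref{e:below}), and (\ref{e:both}) holds with the hull $\Hh_\beta[\Theta,\sigma]$. Each $C\in\Gamma$ is $\Sigma_1(\pi)$, so $\neg C^{\sigma'},C^\sigma$ has a cut-free derivation of height $<\K$. Cuts now give $\Gamma^\sigma$.
\end{proof}

\begin{mlemma}\label{main}
Let $\gamma\ge\K$ be a limit, $\nu<\K$ a successor and $\mu<\K$. Assume that $\gamma,\mu,\nu\in\Hh_\gamma[\Theta]$, that $\Theta\subseteq\Hh_\gamma(\nu)$, and that all sentences of $\Gamma$ have stage $<\nu$. Put $\alpha^*=\varphi_{2+\mu}(\gamma+\alpha+1)$. Then
\[
\Hh_\gamma[\Theta]\vdash^\alpha_\mu\Gamma\quad\Longrightarrow\quad\Hh_{\alpha^*}[\Theta]\vdash^{\alpha^*}_\nu\Gamma .
\]
\end{mlemma}

\section{Proofs of the theorems}\label{s:thm}

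\subsection{The well-ordering principle}

Assume (i) of Theorem \ref{t:wop}. Then $\KP\ell^r$ holds. Given a dilator $D$, take a transitive model of $\KP\Pi_N$ containing its code, and let $\kappa$ be the height of the model. Reflecting $ad$ together with sentences relativized to $L$ shows that $\kappa$ realizes $\K$. Theorem \ref{t:wf} gives (ii).

Conversely, assume (ii). For a well-order $W$ consider the constant dilator $1+W$, with least element $0$. The map $\alpha\mapsto\langle\Omega,\hat0+\omega\cdot(1+\alpha)+1\rangle$ embeds $\G(W)$ in $T_N(1+W)$. So $\G$ is a dilator, and $O$ is well ordered for every dilator $D$.

Let $u$ be a countable transitive set containing a given set. For each linear order $X$ we define a tree $S(X)$, using set terms over $u$ with stages in $\G(X)\cup\{\K\}$. A node $a$ is a finite sequence of choices. Its support is the set of elements of $X$ occurring in these choices. It carries a list $\Gamma_a$ of sentences, which is empty at the root and is extended by the following tasks.
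\begin{itemize}
\item Treat a conjunction $A\in\Gamma_a$. There is one successor for each $\iota\in J$, and it adds $A_\iota$.
\item Treat a disjunction $A\in\Gamma_a$ and an index $\iota\in J$ supported by $a$. The only successor adds $A_\iota$.
\item Treat a sentence $A\in\Pi_i(\K)$ supported by $a$, with $i\le N$ finite. Let $\eta$ be the successor of the stage of its matrix. One successor adds $A$. For each stage $\beta$ with $\eta<\beta<\K$, another adds $\neg A^\beta$.
\end{itemize}
The objects supported by a finite subset of $X$ are countable in number, and can be enumerated using only the order of that subset. So we can schedule the tasks, naturally in $X$, in such a way that along every infinite branch each task that becomes available is performed. Order the successors of a node first by a numerical code for their shape, and then lexicographically by their supports. With the Kleene--Brouwer order, $S$ becomes a predilator. Let $D(X)=S(X)\times\{0,1\}$, ordered lexicographically.

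Suppose $D$ is a dilator, and let $X$ be the set of points of $T_N(D)$. Induction on $a\in S(X)$ shows that $\Hh_0[\mathrm{supp}(a)]$ derives $\Gamma_a$ without cuts, with height $\widehat{(a,1)}$. For the third task use (rfl) at $\K$, with the premises raised to height $\widehat{(a,0)}$. At the root we get the empty sequent with a support-free height $\alpha$.

Apply Lemma \ref{l:red} with $\pi=\K$, $j=2$, $\nu=0$ and $\sigma=\langle\K,\alpha+2\rangle$. This gives $\Hh_{\alpha+\omega}[\emptyset]\vdash^{h(\alpha)}_{\sigma+1}\emptyset$. The Main Lemma with $\nu=1$ yields a derivation of the empty sequent without (rfl), contrary to soundness.

Hence $S(X)$ has an infinite branch for some well-order $X$. Let $Y\subseteq X$ be the union of the supports on the branch, and let $\kappa$ be the order type of $\G(Y)$. Interpret the stages in $\G(Y)$ by ordinals below $\kappa$, and $\K$ by $\kappa$. By (R2), (R3) and the first two tasks, every sentence on the branch is false. So if $A\in\Pi_i(\K)$ is true, the third task adds some $\neg A^\beta$, and $A^\beta$ is true. As $\kappa$ is a limit above $\omega$, $L_\kappa(u)$ is a model of $\KP\Pi_N$. This proves Theorem \ref{t:wop}. \qed

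\subsection{Upper bounds}

Let $N<\omega$ and $S=\KP\Pi_N[\Pi_k]$. Let $\delta=\K_i(\omega)$ as in Theorem \ref{t:frag}, and work with $D_\delta$. By Lemma \ref{l:base}, if $k<N$ we may drop the foundation scheme.

Write a $\Pi_k$ formula as $A(y)\equiv\forall z\,B(y,z)$, with matrix $\theta(y,z)$. Let $B'(x,p)$ have the prefix of $B$ and the matrix
\[
\forall y\in x\,\forall w\in p\,\forall z\in w\,(p=\langle y,z\rangle\to\theta(y,z)).
\]
Put $A'(x)\equiv\forall p\,B'(x,p)$. This is $\Pi_k$, and it is equivalent in $\mathrm B$ to $\forall y\in x\,A(y)$.

Formulate $S$ in Tait's calculus, replacing its axioms by the following rules. Each has conclusion $\Gamma$.
\begin{itemize}
\item[(Ax)] The premise is $\Gamma,\neg\theta(\vec a,y)$, where $\forall\vec x\exists y\,\theta$ is an axiom of $\mathrm B$ and $y$ is new.
\item[(Rf)] The premises are $\Gamma,A(a)$ and $\Gamma,\neg(\mathrm{Tran}(z)\wedge a\in z\wedge A^z(a))$, where $A\in\Pi_N$ and $z$ is new.
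\item[(Ind)] The premises are $\Gamma,\neg A'(x),A(x)$ and $\Gamma,\neg A(a)$, where $A\in\Pi_k$ and $x$ is new.
\end{itemize}
These rules have no principal formulas, so cuts can be eliminated as usual. In a cut-free proof of a $\Delta_0$ sequent, every formula is $\Delta_0$ or prenex.

\begin{lemma}\label{l:emb}
Let $S$ prove a $\Delta_0$ sequent $\Gamma(\vec x)$, and let $\vec a$ have stages $<\K$. Then $\Hh_0[k(\vec a)]\vdash^{d}\Gamma(\vec a)$ for a support-free $d<\delta$, with basic leaves, with (rfl) only at $\K$, and with cuts in $\Sigma_{N-1}(\K)\cup\Pi_{N-1}(\K)$.
\end{lemma}

\begin{proof}
We translate a cut-free proof, letting unbounded quantifiers range over $L_\K$. Each sequent receives a height $\K\cdot n+c$, with $n,c<\omega$ independent of the terms substituted. Without (Ind), $n=0$ and all cuts have stage $<\K$.

Atomic logical axioms are basic. Rules for connectives and unbounded quantifiers translate directly. Rules for bounded quantifiers need finitely many further steps, with cuts against basic sequents. For (Ax), infer $\forall y\in L_\lambda\neg\theta$ for a limit $\lambda$ in the hull above $\omega$ and the stages of $\vec a$, and cut using Lemma \ref{l:std}(c). For (Rf), substitute $L_\sigma$ for $z$, remove the basic conjuncts by cuts, and apply (rfl) at $\K$.

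For (Ind), we first show that there is a $c'<\omega$ with the following property. If $\Gamma,A(r)$ has height $\beta$ for all $r$ of stage below that of $a$, then $\Gamma,A'(a)$ has height $\beta+c'$. Put
\[
E(a,p)\equiv\exists y\in a\,\exists w\in p\,\exists z\in w\,(p=\langle y,z\rangle).
\]
The two sequents
\[
p\ne\langle r,q\rangle,\ \neg B(r,q),\ B'(a,p)\qquad\text{and}\qquad E(a,p),\ B'(a,p)
\]
follow from basic sequents by a fixed number of quantifier rules. Invert $A(r)$ to $B(r,q)$ and cut with the first sequent. By (R1), finitely many $(\bigvee)$ and $(\bigwedge)$ steps give $\Gamma,B'(a,p),\neg E(a,p)$. Cut with the second sequent and apply $(\bigwedge)$ to obtain $\Gamma,A'(a)$.

Now let both premises of (Ind) have height $\K\cdot n+c$. Induction on the stage $\zeta$ of $a$, with a cut on $A'(a)$ at each step, gives $\Gamma,A(a)$ with height $\K\cdot n+\omega\cdot(1+\zeta)+c'+1$. A cut on $A(a)$ then gives $\Gamma$ with height $\K\cdot(n+1)+1$. All these cuts lie in $\Sigma_k(\K)\cup\Pi_k(\K)$.

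For $k<N$ the final height is finite, as required. For $k\ge N$ apply Lemma \ref{l:std}(b) $k-N+1$ times. The height remains below $\delta$, because $\delta$ results from $\K\cdot\omega$ by that many exponentiations with base $\omega$.
\end{proof}

Suppose $S$ proves $L_{\omega_1^{CK}}\models A$, where $A\in\Pi_2$. Let $A_1$ be the natural $\Pi_2$ form of $A^L$. It is equivalent to $A$ in every suitable $L_\rho$. Then $S$ proves the $\Delta_0$ sequent
\[
\neg\mathrm{Ad}(z),\ \exists y\in z\,\mathrm{Ad}(y),\ A_1^z .
\]
Apply Lemma \ref{l:emb} with $z:=L_\Omega$ and $d>0$, and replace every height $\alpha$ by $\hat\alpha$. This preserves order and supports.

Next apply Lemma \ref{l:red} with $\pi=\K$, $j=N-1$, $\Theta=\{\Omega\}$, $\nu=\Omega+1$ and $\sigma=\langle\K,\hat d+N-1\rangle$. Both $\Omega$ and $\sigma$ lie in $\Hh_{\hat d+\omega}[\emptyset]$. Remove $\neg\mathrm{Ad}(L_\Omega)$ by a cut, using Lemma \ref{l:std}(d). The Main Lemma with $\nu=\Omega+1$ gives a limit $\gamma$ such that
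\[
\Hh_\gamma[\emptyset]\vdash^\gamma_{\Omega+1}\ \exists y\in L_\Omega\,\mathrm{Ad}(y),\ A_1^{L_\Omega}.
\]
Remove the cuts of stage $\Omega$. For any $\nu<\Omega$, Lemmas \ref{l:pick} and \ref{l:red}, with $\pi=\Omega$, $j=1$ and $\nu$ added to the hull, transfer this sequent to a point $\sigma'$ with $\nu<\sigma'<\Omega$. By Lemma \ref{l:om} the resulting derivation does not use (rfl), so its endsequent is true.

The order type of $\sigma'$ is computable, so $L_{\sigma'}$ contains no admissible set with $\omega$ in it. Hence $L_{\sigma'}\models A$. Such $\sigma'$ are cofinal in $\Omega$ and $A$ is $\Pi_2$, so $L_{o_N(\delta)}\models A$. We have shown $|S|\le o_N(\delta)$.

The bound for $\Sigma_{k-1}$-foundation follows from $\Sigma_{k-1}\subseteq\Pi_k$. For full foundation the same proof works with $\delta=\varepsilon_{\K+1}$.

\subsection{Lower bounds}

Let $S$ be one of the theories in Theorem \ref{t:frag}, let $\delta$ be its parameter, and let $\delta'<\delta$ be positive and support-free. We show that $S$ proves that $O_{\delta'}$ is isomorphic to an ordinal. By Lemma \ref{l:base} we may assume $V=L$. By Theorem \ref{t:wf} it suffices to find a $\kappa$ with $(*)$ for $D_{\delta'}$.

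\medskip\noindent
{\bf $\Pi_k$-foundation}. We first note that $S$ proves $\Pi_N$-induction along $\G(\mathrm{Ord}+\{\K\})$ up to and including $\delta'$. If $k<N$, then $\delta'$ is finite and this is trivial. Let $k\ge N$. The proper initial segments of $\G(\mathrm{Ord})$ are well-ordered sets, so $\G(\mathrm{Ord})$ has a $\Delta_1$ embedding in $\mathrm{Ord}$. Thus we have $\Pi_k$-induction up to $\K$, and by nesting it, up to each $\K^m$. Gentzen's jump turns $\Pi_{n+1}$-induction up to $\beta$ into $\Pi_n$-induction up to $\omega^\beta$. After $k-N$ jumps we have $\Pi_N$-induction up to bounds cofinal in $\delta$.

Let $P(d)$ say that the universe realizes $\langle\K,\hat d+j\rangle$ for every $j$ with $1\le j<N$. This is $\Pi_N$ by (\ref{e:cx}). The requirements involved mention only children of $\K$, so they do not depend on $\delta'$.

Assume $P(d')$ for all $d'<d$. By $\Pi_N$-reflection, the universe is $\Pi_N$-reflecting on the realizers of each $\langle\K,\hat d'+j\rangle$. Therefore it realizes $\langle\K,\hat d+1\rangle$, and so it reflects on the realizers of that point too. Continuing through $j=2,\dots,N-1$ gives $P(d)$. Thus $P(\delta')$ holds. Reflecting it, we get a realizer $\kappa$ of $\langle\K,\hat\delta'+1\rangle$, and this $\kappa$ satisfies $(*)$ for $D_{\delta'}$.

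\medskip\noindent
{\bf $\Sigma_{k-1}$-foundation}. For $k<N$ the theory is the same as before, by Lemma \ref{l:base}. Let $k\ge N$, so that $k-1\ge2$. Let $f$ be a partial $\Sigma_1$ function on $\omega$ whose range is the class of sets that are $\Sigma_1$-definable without parameters.

Suppose $f$ is onto. A $\Pi_k$ formula $\forall x\,B(\alpha,x)$ is then equivalent to $\forall e\in\omega\,B^*(\alpha,e)$, where
\[
B^*(\alpha,e)\equiv e\notin\mathrm{dom}(f)\vee\exists x\,(f(e)=x\wedge B(\alpha,x))
\]
is $\Sigma_{k-1}$. Induction on $\omega\cdot\alpha+e$ for $B^*$ yields $\Pi_k$-induction on ordinals. The preceding argument now applies.

Suppose $f$ is not onto. Then some ordinal is not in its range; let $\kappa$ be the least. No ordinal above $\kappa$ is in the range. Indeed, the first limit level of $L$ that witnesses a $\Sigma_1$ definition is countable by condensation. Its least enumeration is $\Sigma_1$-definable, and hence so are all its members.

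It follows that $L_\kappa\prec_{\Sigma_1}L$. If $L_\kappa\models\phi(a)$, then the $\Sigma_1$ statement ``some suitable $L_\rho\ni a$ satisfies $\phi(a)$'' is true, so it has a witness $\rho<\kappa$. Thus $\kappa$ realizes $\K$, and $(*)$ follows.

\medskip\noindent
{\bf Conclusion}. The order $O_{\delta'}$ is computable, so its isomorphism with an ordinal lies in $L_{\omega_1^{CK}}$, provably in $S$. The existence of this isomorphism is a $\Sigma_1$ sentence. Hence $|S|$ is at least the order type of $O_{\delta'}$, which exceeds $o_N(\delta')$. Lemma \ref{l:om} gives $|S|\ge o_N(\delta)$. Taking $\delta'=\K_i(\omega)$ and $\delta=\K_{i+1}(\omega)$ shows that the ordinals increase strictly. Full foundation is covered by letting $k$ vary. This proves Theorem \ref{t:frag}. \qed

\section{Proof of Main Lemma}\label{s:main}

We use main induction on $\mu$ and side induction on $\alpha$. The ordinal $\alpha^*$ lies in $\Hh_\gamma[\Theta]$, increases strictly with $\alpha$, and exceeds $\gamma$, $\alpha$ and $\K$. It is closed under addition, multiplication and $\varphi_\lambda$ for all $\lambda<2+\mu$. Consequently, if MIH is applied with a hull subscript and a height below $\alpha^*$, the resulting bounds are again below $\alpha^*$.

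\medskip\noindent
{\bf M1}. $\mu\le\nu$. Use weakening.

\medskip\noindent
{\bf M2}. $\mu=\pi+1>\nu$. By Lemma \ref{l:std}(b), remove the cuts of stage $\pi$. The new height is $\alpha_1=\varphi_1\alpha$.

\smallskip\noindent
{\bf M2.1}. $\pi$ is not a regular point. Then there is no (rfl) at $\pi$. So $\Hh_\gamma[\Theta]\vdash^{\alpha_1}_\pi\Gamma$, and MIH applies.

\smallskip\noindent
{\bf M2.2}. $\pi$ is a regular point. Then $\nu<\pi$, because $\nu$ is a successor. Put $\beta=\gamma+\K\cdot\alpha_1$ and $\sigma=\langle\pi,\beta+\omega^{\nu+1}+1\rangle$. By Lemma \ref{l:pick}, $\nu<\sigma\in\Hh_{\beta+\K}[\Theta]$, and clearly $\sigma\in\mathcal C_1(\pi,\beta)$. All sentences of $\Gamma$ have stage $<\pi$, so $\Gamma^\sigma=\Gamma$. Lemma \ref{l:red} with $j=1$ gives
\[
\Hh_{\beta+\K}[\Theta]\vdash^{h(\alpha_1)}_{\sigma+1}\Gamma .
\]
Since $\sigma+1<\mu$, MIH applies.

\medskip\noindent
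{\bf M3}. $\mu>\nu$ is a limit. Consider the last inference.

\smallskip\noindent
{\bf M3.1}. It is $(\bigvee)$, $(\bigwedge)$, a cut of stage $<\nu$, or (rfl) below $\nu$. The minor formulas and all new parameters have stage $<\nu$. Apply SIH to the premises and repeat the inference.

\smallskip\noindent
{\bf M3.2}. It is a cut of stage $\zeta\ge\nu$, or (rfl) at a point $\zeta\ge\nu$. Put $\nu'=\zeta+1$, so that $\nu'<\mu$ and $\nu'\in\Hh_\gamma[\Theta]$. All premises have the same height $\alpha_0\in\Hh_\gamma[\Theta]$, and their sentences and new parameters have stage $<\nu'$. Apply SIH with $\nu'$ in place of $\nu$, and repeat the inference. This gives
\[
\Hh_{\alpha_0^*}[\Theta]\vdash^{\alpha_0^*+1}_{\nu'}\Gamma .
\]
Finally apply MIH, with $\nu'$ in place of $\mu$ and with the original $\nu$. \qed

\end{document}
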